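# Random-Bland and one-permutation Random-Facet require almost exponential time even for shortest paths

Claude

*Autonomous unpublished manuscript*

## Abstract

Random-Bland is Bland's least-index pivoting rule applied after a random permutation of the variables. Random-Facet$^{1P}$ is the Random-Facet rule with all its choices taken from one random permutation. Friedmann, Hansen and Zwick proved $2^{\tilde\Omega(\sqrt m)}$ lower bounds for both rules on shortest paths problems with $m$ edges. They asked whether either rule has a subexponential upper bound, as Random-Facet does. We show that neither has a bound of the form $2^{O(m^{c})}$ with $c<1$.

There are shortest paths problems on which Random-Bland performs $2^{\Omega(m/\log^7 m)}$ pivoting steps with high probability. This follows from a reduction by which a random order simulates a worst-case order, at a polylogarithmic cost in size. Random-Facet$^{1P}$ performs $2^{\Omega(m)}$ steps in expectation, even on acyclic graphs, which is optimal up to the constant in the exponent. Finally, Random-Bland performs at most $e^{2\sqrt m}$ expected steps on acyclic graphs, so the cycles in our first construction are necessary.

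## 1 Introduction

The simplex algorithm solves a linear program by moving between adjacent bases, and a *pivoting rule* selects the variable that enters the basis. The classical deterministic rules need exponentially many steps in the worst case [15, 3, 6, 4]. For Bland's rule [5], which takes the improving variable of least index, the bad examples depend on a careful numbering of the variables. The obvious remedy is to number them at random. The resulting rule is called Random-Bland.

There was good reason to hope that this remedy works. The Random-Facet rule of Kalai [14] and of Matoušek, Sharir and Welzl [16] solves every linear program with $m$ inequalities in $2^{\tilde O(\sqrt m)}$ expected steps; see [12, 13, 17] for later refinements. Random-Facet is itself a least-index rule, one that reshuffles part of its list after each step. Between the two lies Random-Facet$^{1P}$, which keeps the recursion of Random-Facet but draws a single permutation at the start. For a time it was believed to have the same expected running time as Random-Facet [9, 10].

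Friedmann, Hansen and Zwick [11] proved $2^{\tilde\Omega(\sqrt m)}$ lower bounds for Random-Bland and Random-Facet$^{1P}$ on acyclic shortest paths problems. These bounds are consistent with both rules being as fast as Random-Facet. They left open whether the rules have subexponential upper bounds or larger lower bounds. To our knowledge, no larger lower bound has been published for either rule on linear programs. We show that both rules are essentially exponential.

**Theorem 1.1.** *For infinitely many $m$ there is a graph with $m$ edges and nonnegative lengths, and an initial tree, on which Random-Bland performs $2^{\Omega(m/\log^7 m)}$ pivoting steps with probability at least $1-1/m$.*

This is a consequence of a general reduction. An *artificial start* is an initial tree in which every vertex is joined directly to the target, as in the big-$M$ method. A run from such a start is *tie-free* if no non-artificial edge outside the current tree ever has reduced cost zero.

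**Theorem 1.2.** *Let $G$ have $m$ edges and positive integer lengths. Suppose that, for some order of the edges, Bland's rule makes a tie-free run of $N$ steps from an artificial start. Then there is a graph with $m'=O(m\log^7 m)$ edges and nonnegative lengths, and an initial tree, on which Random-Bland performs at least $N$ steps with probability at least $1-1/m'$.*

For the second rule we lose no logarithmic factors. There are at most $2^m$ bases, so the following bound is tight up to the constant in the exponent.

**Theorem 1.3.** *For infinitely many $m$ there is an acyclic graph with $m$ edges and nonnegative lengths, and an initial tree, on which Random-Facet$^{1P}$ performs $2^{\Omega(m)}$ pivoting steps in expectation.*

Thus the fresh random choices of Random-Facet are what make it subexponential. Our last result shows that the lower bound of [11] for Random-Bland is nearly tight on the graphs considered there.

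**Theorem 1.4.** *On every acyclic graph with $m$ edges, Random-Bland performs at most $e^{2\sqrt m}$ pivoting steps in expectation.*

We take from [11] a binary counter, and the idea of adjusting the priority of an edge by duplicating it or replacing it with a path. We use the sorting network of Ajtai, Komlós and Szemerédi [1], and pass signals through it one at a time, much like tokens in a counting network [2]. That a run of the simplex algorithm can carry out a computation was shown, for Dantzig's rule, by Disser and Skutella [7] and by Fearnley and Savani [8].

Section 2 defines the rules and Section 3 sets up shortest paths. Section 4 outlines the proofs, and Section 5 describes the counters. Sections 6 and 7 prove the lower bounds, and Section 8 the upper bound. Section 9 lists open problems.

## 2 Random-Bland and Random-Facet$^{1P}$

We generate the permutation by giving each variable $e$ an independent uniform *rank* $\rho(e)\in[0,1]$. A variable of smaller rank is *faster*, and one of larger rank is *slower*. Random-Bland always enters the fastest improving variable.

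Random-Facet$^{1P}$ receives a set $F$ of variables and a feasible basis $B\subseteq F$, and returns a basis that is optimal for $F$. We write $B[h]$ for the basis obtained by entering $h$. The call $(F,B)$ works as follows.

1. If $F=B$, return $B$.
2. Let $h$ be the slowest element of $F\setminus B$, and let $B'$ be the result of the call $(F\setminus\{h\},B)$.
3. If $h$ is improving for $B'$, return the result of the call $(F,B'[h])$. Otherwise return $B'$.

Random-Facet differs only in choosing $h$ uniformly at random in step 2.

Unrolling step 2 gives the description that we use. For $h\in F\setminus B$, let
$$F_h=F\setminus\{e\in F\setminus B:\rho(e)>\rho(h)\}.$$
For every such $h$, the call $(F,B)$ computes a basis $B'$ that is optimal for $F_h\setminus\{h\}$. If $h$ is improving for $B'$, it pivots and makes the call $(F_h,B'[h])$. We say that this call is *opened* by $h$. Calls opened by different elements are disjoint parts of the computation.

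## 3 Shortest paths

Let $G$ be a directed graph with nonnegative lengths $c$ and a target $t$. Parallel edges are allowed. Sending one unit of flow from every vertex to $t$ at minimum cost is a linear program with one variable per edge. Its feasible bases are the *trees*: choices of one outgoing edge at each vertex other than $t$, such that every vertex reaches $t$. See [11, Section 3].

Let $y(u)$ be the length of the path from $u$ to $t$ in the current tree $B$. The *reduced cost* of $e=(u,v)$ is $c(e)+y(v)-y(u)$, and $e$ is *improving* if this is negative. A pivoting step, or *switch*, replaces the tree edge leaving $u$ by an improving edge $e$. Distances never increase. A tree $B\subseteq F$ is optimal for $F$ exactly when no edge of $F$ is improving.

An artificial edge that has left the tree never becomes improving again.

## 4 A high-level description of the lower bound proofs

Both bounds start from a binary counter in which setting a bit resets the less significant bits. The counter takes exponential time when more significant bits are slower. Under a random order, the bits behave like increasing subsequences of a random permutation, and this is the source of the square root in [11].

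**Random-Facet$^{1P}$.** A call can remove only edges outside its starting tree. The rank of a bit that is currently set is therefore irrelevant when the call begins. We modify the counter so that setting a bit resets only the two bits below it. Each call then compares only a constant number of relevant ranks, and with constant probability it spawns two large calls.

**Random-Bland.** Here all ranks matter at all times, so we let the instance adapt to them. Gadgets of polylogarithmic size can force five classes of edges into a prescribed order, but they leave the order within a class random. One class contains an *element* for each edge of the graph to be simulated.

In a first stage the elements are switched on, necessarily in order of rank, and each sends a signal through a sorting network. Every comparator records which signal came first by dropping certain tree edges, which we call *fuses*. Fuses belong to the slowest class, so they do not return during the simulation. The remaining fuses connect the $j$-th fastest element to the place of the $j$-th edge. From then on the algorithm follows the worst-case order.

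## 5 The counters

The graph $C_n$ has levels $1,\dots,n$. Level $i$ has vertices $b_i,a_i,u_i,w_i$, and $u_{n+1}=w_{n+1}=t$. With $q=4^i$, the edges leaving level $i$ are as follows.

| Tail | First edge | Length | Second edge | Length |
|---|---|---|---|---|
| $b_i$ | $\beta_i=(b_i,w_{i+1})$ | $0$ | $(b_i,u_{i+1})$ | $2q+1$ |
| $a_i$ | $\alpha_i=(a_i,b_i)$ | $0$ | $(a_i,u_{i+1})$ | $2q$ |
| $u_i$ | $(u_i,b_i)$ | $0$ | $(u_i,u_{i+1})$ | $q$ |
| $w_i$ | $(w_i,a_i)$ | $0$ | $(w_i,w_{i+1})$ | $q$ |

This is the graph $G_{n,1,1,1}$ of [11]. We obtain $C_n^+$ by adding, for each $i<n$, a *shortcut* $(w_i,u_{i+2})$ of length $5\cdot4^i$. Both graphs are acyclic.

We call $\alpha_i$ and $\beta_i$ the *keys* of level $i$. All other edges are *plain*. Put $g_i=y(w_i)-y(u_i)$, so that $g_{n+1}=0$.

**Lemma 5.1.** *Let $B$ be a tree of $C_n$ or $C_n^+$ for which no plain edge is improving, and suppose that $g_{i+1}=0$.*

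1. *If $\beta_i\notin B$, then $\alpha_i\notin B$, $\beta_i$ is improving, and $g_i=0$.*
2. *If $\beta_i,\alpha_i\in B$, then $g_i=0$.*
3. *If $\beta_i\in B$ and $\alpha_i\notin B$, then $\alpha_i$ is improving. In $C_n$, no key of a lower level is in $B$. In $C_n^+$, for $i\ge3$, no key of level $i-1$ or $i-2$ is in $B$, and $g_{i-2}=0$.*

**Proof.** Subtract $y(u_{i+1})$ from all distances and let $q=4^i$. Since $y(u_{i+1})\le 4q+y(u_{i+2})$, the shortcut offers $w_i$ a distance of at least $q$. The distances of $(b_i,a_i,u_i,w_i)$ in the three cases are therefore
$$(2q+1,\,2q,\,q,\,q),\qquad(0,0,0,0),\qquad(0,\,2q,\,0,\,q).$$
This proves the statements about level $i$, and shows that $g_i=4^i$ in case 3.

Now suppose that $g_{j+1}=4^{j+1}$. Measure distances from $u_{j+1}$ and let $q=4^j$. The plain edges are strictly better than both keys of level $j$, so $b_j,a_j,u_j$ have distances $2q+1,2q,q$. Without its shortcut, $w_j$ has distance $2q$, and then $g_j=4^j$. In $C_n$ this repeats at every lower level.

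In $C_n^+$, the shortcut at $j=i-1$ offers $5q$, because $y(u_i)=y(u_{i+1})$. It is not used. The shortcut at $j=i-2$ offers $q$, because $y(u_{i-1})=4q+y(u_i)$. Hence $g_{i-2}=0$. ∎

**Lemma 5.2.** *There is a graph with $O(n)$ edges and positive integer lengths, and an order of its edges, for which Bland's rule makes a tie-free run of at least $2^n-1$ steps from an artificial start.*

**Proof.** Add artificial edges of length $4^{n+2}$ to $C_n$. None of them is in the tree when no plain edge is improving. Order the edges $e_1,\dots,e_D$ of $C_n$ with the plain edges first, then the $\alpha_i$, and then $\beta_1,\dots,\beta_n$.

Multiply all lengths by $2^{D+1}$ and add $2^{j-1}$ to the length of $e_j$. This removes all ties and preserves the sign of every nonzero reduced cost. We can therefore apply Lemma 5.1, with $g_i$ computed from the unperturbed lengths.

Call a moment *calm* if no plain edge and no $\alpha_j$ is improving. We prove the following by induction on $i$.

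> If $g_{i+1}=0$ and $\beta_1,\dots,\beta_i\notin B$ at a calm moment, then at least $2^i-1$ steps follow before some $\beta_j$ with $j>i$ enters or the run ends.

During this period the levels above $i$ do not change, by acyclicity. The case $i=0$ is trivial.

For $i\ge1$ we have $g_i=0$, and $\beta_i$ is improving. By induction, at least $2^{i-1}-1$ steps are made before $\beta_i$ enters. It then stays in the tree for the rest of the period. At the next moment when no plain edge is improving, $\alpha_i$ is still outside the tree, so all of $\beta_1,\dots,\beta_{i-1}$ have left it. At the next calm moment $\alpha_i$ is in the tree, $g_i=0$, and no $\beta_j$ has entered in between. Induction gives another $2^{i-1}-1$ steps.

The first calm moment of the run satisfies the hypothesis with $i=n$. ∎

## 6 Lower bound for Random-Facet$^{1P}$

Let $n=3J+1$, $\varepsilon=10^{-3}$ and $r=7000$. Take $C_n^+$ and replace every plain edge by $r$ parallel copies. The graph has $m=\Theta(n)$ edges.

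A ranking is *good* if every key has rank above $\varepsilon$ and every plain edge has a copy of rank at most $\varepsilon$. There are $2n$ keys and at most $7n$ plain edges, and $(1-\varepsilon)^r\le\varepsilon$. Hence
$$\Pr[\text{good}]\ge(1-\varepsilon)^{9n}.\tag{1}$$
Conditioned on this event, the order of the keys is uniformly random.

Fix a good ranking. If $F$ contains the fastest copy of every plain edge and $h$ is a key, then so does $F_h$. Lemma 5.1 thus applies to the optimal trees of all subgraphs considered below.

**Definition 6.1.** A call $(F,B)$ is a *level-$i$ call* if:

- $F$ contains the fastest copy of every plain edge, and all keys of levels $1,\dots,i$;
- $B=B^0[\alpha_i]$, where $B^0$ is an optimal tree of $F\setminus\{\alpha_i\}$ with $g_{i+1}=0$.

We choose the initial tree so that the initial call is a level-$n$ call. This choice does not depend on the ranking.

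For $i\ge3$, let $\mathcal E_i$ be the event that $\beta_{i-1}$ is slower than both keys of level $i-2$.

**Lemma 6.2.** *For $i\ge3$, every level-$i$ call contains a level-$(i-1)$ call or a level-$(i-2)$ call. If $\mathcal E_i$ holds, it contains one of each, and the two are disjoint.*

**Proof.** Let $(F,B)$ be the call. By Lemma 5.1, $B$ contains both keys of level $i$, no key of level $i-1$ or $i-2$, and all keys of lower levels. The tree $B$ is already optimal above level $i$. So every subgraph $F_h$ has the same distances there as $B$, and for a key $h$ it has $g_i=0$.

*Claim.* Let $j\in\{i-1,i-2\}$ and let $h$ be the slower key of level $j$. Suppose that $F_h$ contains all keys below level $j$ and has $g_{j+1}=0$. Then $h$ opens a call that is, or contains, a level-$j$ call.

Both keys of level $j$ lie in $F_h$. If $h=\alpha_j$, an optimal tree of $F_h\setminus\{h\}$ contains $\beta_j$. Then $\alpha_j$ is improving and opens a level-$j$ call.

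If $h=\beta_j$, an optimal tree of $F_h\setminus\{h\}$ contains all keys below level $j$ and omits $\alpha_j$. The edge $\beta_j$ is improving and opens a call $(F_h,B_1)$. Consider the subgraph $F'=(F_h)_{\alpha_j}$ formed in that call. It contains $B_1$ and $\alpha_j$, and hence all keys of levels up to $j$. It has $g_{j+1}=0$, because $B_1$ is optimal above level $j$. So $\alpha_j$ opens a level-$j$ call, which proves the claim.

Now consider the slowest of the four keys of levels $i-1$ and $i-2$.

- If it belongs to level $i-1$, the claim applies with $j=i-1$.
- If it belongs to level $i-2$, then both keys of level $i-1$ remain in $F_h$. Thus $g_{i-1}=0$, and the claim applies with $j=i-2$.

Under $\mathcal E_i$ we are in the first case. In addition, if $h$ is the slower key of level $i-2$, then $\beta_{i-1}\notin F_h$. This also gives $g_{i-1}=0$, so the claim applies with $j=i-2$ as well. The two calls lie inside calls opened by different edges, and so they are disjoint. ∎

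**Proof of Theorem 1.3.** Let $T_i$ be one plus the minimum number of steps in a level-$i$ call. The added one accounts for the step that opens the call. Put $\mu_i=\min\{T_i,T_{i-1}\}$.

Lemma 6.2 gives $T_i\ge\mu_{i-1}$, so $\mu_i$ is nondecreasing. It also gives $T_i\ge T_{i-1}+T_{i-2}$ under $\mathcal E_i$. Consequently $\mathcal E_i\cap\mathcal E_{i+1}$ implies $\mu_{i+1}\ge2\mu_{i-1}$. Therefore $T_n\ge2^X$, where $X$ counts the $j\in\{1,\dots,J\}$ for which $\mathcal E_{3j}\cap\mathcal E_{3j+1}$ holds.

This event involves five keys, all in levels $3j-2,\dots,3j$. It says that $\beta_{3j}$ is the slowest of the five, and that $\beta_{3j-1}$ is slower than both keys of level $3j-2$. Given a good ranking, the $J$ events are independent and each has probability $\frac15\cdot\frac13$. By (1), the expected number of steps is at least
$$(1-\varepsilon)^{9n}\,(16/15)^J-1=\Omega(1.01^n)=2^{\Omega(m)}.\qquad∎$$

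## 7 Lower bound for Random-Bland

We prove Theorem 1.2. Together with Lemma 5.2, it gives Theorem 1.1.

### 7.1 Enforcing priority classes

A *graded graph* has nonnegative integer lengths. Each of its edges is either *fast* or is *slow* of class 1, 2, 3 or 4. Each vertex has at most one slow outgoing edge. An *admissible order* is an order of the slow edges in which lower classes come first. A tree is *settled* if no fast edge is improving.

A *round* starts from a settled tree $B$. Let $e$ be the first slow edge outside $B$ whose reduced cost is at most zero. The round exists if there is such an edge and it is improving. It switches $e$, and then makes an arbitrary sequence of switches, using only fast edges and edges of $B[e]$, that ends in a settled tree $B'$. The round is *clean* if every slow edge in $B[e]\setminus B'$ has positive reduced cost for $B'$.

**Lemma 7.1.** *Let a graded graph with $m$ edges and a settled tree be given. Suppose that, for every admissible order and all choices made within rounds, the first $N$ rounds exist and are clean. Then there is a graph with $m'=O(m\log^6m)$ edges, and an initial tree, on which Random-Bland performs at least $N$ steps with probability at least $1-1/m'$.*

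**Proof.** Let $k=\lceil C\ln m\rceil$ for a large constant $C$, and let $\eta=k^{-4}$. Replace each fast edge by $k$ copies. Replace each slow edge $e=(u,v)$ of class $\gamma$ by $k$ internally disjoint paths
$$u=z_0,\ z_1,\ \dots,\ z_s=v,\qquad s=k^\gamma.$$
We call the edges of these paths *forward* edges. The last one on each path has length $c(e)$ and the others have length zero. Each internal vertex $z_j$ also gets $k$ copies of an *escape* edge $(z_j,u)$ of length $j\eta<1$. Then $m'=O(k^6m)$.

*Ranks.* The *bottleneck* of a path is its slowest forward edge. Let $\rho(e)$ be the least rank of a bottleneck among the $k$ paths of $e$.

A given bottleneck has rank at most $1-1/(2k^{\gamma-1})$ with probability at most $e^{-k/2}$. It has rank at most $1-1/(2k^{\gamma})$ with probability at least $1/2$. For large $C$, a union bound shows that the following hold with probability at least $1-1/m'$.

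- Every fast edge and every escape edge has a copy of rank at most $1/2$.
- Every slow edge of class $\gamma$ satisfies $1-1/(2k^{\gamma-1})<\rho(e)\le1-1/(2k^\gamma)$.

Assume that they hold. Then $\rho$ defines an admissible order, and all bottlenecks have rank above $1/2$.

*Projection.* If $u$ uses the first edge of a path, then the whole path is in the tree, since an escape would close a cycle. So a tree of the new graph projects to a tree of the graded graph, with the same distances at the original vertices. A switch at an original vertex projects to a switch. A switch at an internal vertex leaves the projection unchanged.

*Invariant.* Between rounds we maintain three properties.

- (a) The projected tree $B$ is settled.
- (b) No bottleneck of a slow edge outside $B$ is in the tree.
- (c) If a slow edge outside $B$ has positive reduced cost, all its internal vertices use escape edges.

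Initially each slow tree edge uses one of its paths and all other internal vertices escape, so the invariant holds.

*The slow switch.* Let $e$ be the edge with which the next round begins, and consider its path with the fastest bottleneck. The last vertex on that path that does not use its forward edge has an improving forward edge. So until the projection changes, every entering edge has rank at most $\rho(e)$.

No fast edge of the graded graph is improving, by (a). A slow edge outside $B$ that comes later than $e$ cannot enter, by (b). A slow edge outside $B$ that comes earlier has reduced cost at least 1. By (c), and because the escape lengths increase along each path, none of its forward edges is improving. Hence the projection changes to $B[e]$, and no bottleneck of any other edge outside $B$ has entered.

*The rest of the round.* Continue until no edge of rank at most $1/2$ is improving. No bottleneck enters during this time, so the projection uses only fast edges and edges of $B[e]$. It ends in a settled tree $B'$. We have thus completed a round, which is clean by assumption.

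At this moment no escape edge is improving. Suppose that a slow edge $(u,v)\notin B'$ has positive reduced cost. On each of its paths, the forward edge of $z_{s-1}$ offers a distance of at least $y(u)+1$, so $z_{s-1}$ escapes. Then $z_{s-2},\dots,z_1$ escape in turn. This proves (c), and it proves (b) for such edges. By cleanness, every other slow edge outside $B'$ was outside $B[e]$, so (b) still holds for it.

Each of the $N$ rounds contains at least one pivoting step. ∎

### 7.2 The construction

Let $G$ be as in Theorem 1.2. Let $e_1,\dots,e_D$ be its non-artificial edges, in the order in which Bland's rule prefers them. Let $L$ be the largest length in $G$, artificial edges included.

We use the following theorem of [1]: there is a comparator network of depth $d=O(\log m)$ that sorts $D$ inputs. Each layer consists of disjoint comparators. A comparator on positions $j<j'$ sends the smaller of its two values to position $j$. Define
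$$A_\ell=7(d-\ell)+20,\qquad A=A_0,\qquad K=2A,$$
$$\Lambda=(2d+4)K,\qquad\Gamma=2\Lambda,\qquad\Omega=\Gamma(2L+2).$$

We build a graded graph with a new target $t$. Its other vertices are:

- the vertices of $G$, with the old target renamed $z'$, and one further vertex $z$;
- an *element* $x_j$ and a vertex $p_j$, for $1\le j\le D$;
- four arrays of *wires* $S_{\ell,j},I_{\ell,j},P_{\ell,j},Q_{\ell,j}$, for $0\le\ell\le d$ and $1\le j\le D$;
- a vertex $S'_{\ell,j}$ for each wire $S_{\ell,j}$ with $\ell<d$;
- the internal vertices of the links defined below.

Every one of these vertices has a fast *default* edge to $t$. Its length is $\Omega$, except at $p_j$, where it is $\Omega-A$. We also add the following edges.

| Edge | Length | Class |
|---|---|---|
| $(z',z)$ | $1$ | 1 |
| *delay edge* $(S'_{\ell,j},S_{\ell,j})$ | $7$ | 1 |
| $(x_j,p_j)$ | $0$ | 2 |
| $(z,t)$ | $0$ | 3 |
| $(S_{0,j},x_j)$ | $0$ | 4 |
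| $(x_j,z)$ | $\Omega-A-1$ | fast |
| $(S_{0,j},z)$ | $\Omega-A-2$ | fast |
| $(I_{0,j},x_j)$, $(p_j,P_{0,j})$, $(x_j,Q_{0,j})$ | $K$ | fast |
| $(u,I_{d,j})$, $(Q_{d,j},u)$, where $e_j=(u,v)$ | $K$ | fast |
| $(P_{d,j},v)$, where $e_j=(u,v)$ | $\Gamma c(e_j)-(2d+3)K$ | fast |
| artificial edge $(u,z')$ of $G$ | $\Gamma c(u,z')$ | fast |

**Links.** Suppose that layer $\ell$ can move a value from position $i$ to position $j$. There are four such pairs $(i,j)$ for each comparator, and one for each idle position. For each pair we add four *links*:

- from $S_{\ell,j}$ to $S'_{\ell-1,i}$, of length $0$;
- from $I_{\ell,j}$ to $I_{\ell-1,i}$, of length $K$;
- from $P_{\ell-1,i}$ to $P_{\ell,j}$, of length $K$;
- from $Q_{\ell-1,i}$ to $Q_{\ell,j}$, of length $K$.

At an idle position, a link is a single fast edge. At a comparator, a link from $v$ to $v'$ is a path $v,\varphi,\psi,v'$ through two new vertices. Its first edge is fast and carries the length of the link. Its middle edge, the *fuse*, has class 4 and length zero. Its last edge is fast and has length zero. The link is *intact* if its fuse is in the tree, and *cut* otherwise.

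The *inputs* of a comparator on positions $j<j'$ in layer $\ell$ are the wires $S_{\ell-1,j}$ and $S_{\ell-1,j'}$. The links that keep their position have *protector* $S_{\ell-1,j}$ and *cutter* $S_{\ell-1,j'}$. For the links that exchange positions, the roles are reversed. Each of these links has two more fast edges:

- from $\psi$ to its protector, of length $A_{\ell-1}-6$;
- from $\varphi$ to its cutter, of length $A_{\ell-1}-2$.

The graph has $O(m\log m)$ edges, all of nonnegative integer length. The initial tree consists of all class 4 edges and the default edges of the remaining vertices.

We call $\Omega-y(v)$ the *strength* of $v$. An edge *offers* its tail the strength of its head minus its length. Strengths never decrease. Initially each $p_j$ has strength $A$, and every other vertex except $t$ has strength zero. This tree is settled.

Fix an admissible order. Let $x^{(1)},\dots,x^{(D)}$ be the elements, listed in the order of their class 2 edges.

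### 7.3 Sorting the elements

**Lemma 7.2.** *The rounds before $(z,t)$ enters exist and are clean. When $(z,t)$ enters:*

1. *All delay edges and class 2 edges are in the tree, each $x_j$ has strength $A$, and each $S_{\ell,j}$ has strength $A_\ell$.*
2. *At each comparator, the intact links are those of the pairs along which the network moves its values when it sorts the elements by the given order.*
3. *The vertex $\varphi$ of each intact link has strength at least 6.*

**Proof.** Call $S_{\ell,j}$ *loud* if it has strength $A_\ell$, and *quiet* if it has strength at most 6. We show that the following hold after each of these rounds.

- Every $S$-wire is loud or quiet. The vertex $z$, the vertices of $G$, and all other wires have strength zero.
- At a comparator with two quiet inputs, all links are intact and their vertices $\varphi,\psi$ have strength zero.
- At any other comparator, the links whose cutter became loud first are cut, and their vertices $\varphi$ have strength 2. The other links are intact, and their vertices $\varphi$ have strength at least 6.

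Every edge into an $S$-wire has length at least 7, so a quiet wire offers only negative strength. The edges that enter links from the $I$-, $P$- and $Q$-wires, and the edges $(I_{0,j},x_j)$, have length $K>A$. They offer negative strength throughout these rounds. So do all edges into $z$.

It follows that a class 1 edge outside the tree has positive reduced cost, unless it is the delay edge of a loud wire, in which case it is improving. Every class 2 edge outside the tree is improving. Each round therefore begins with a delay edge of a loud wire if there is one outside the tree, and otherwise with the next class 2 edge.

In either case exactly one wire becomes loud. A class 2 edge makes $x_j$ and $S_{0,j}$ reach strength $A$. A delay edge gives $S'_{\ell-1,i}$ strength $A_{\ell-1}-7=A_\ell$. Its wire has been loud since an earlier round, so exactly one link into $S'_{\ell-1,i}$ is intact or idle. The wire at the tail of that link becomes loud.

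Suppose that the newly loud wire is an input of a comparator whose other input is quiet. It offers strength 2 to $\varphi$ in the links for which it is the cutter. In those links $\psi$ keeps strength zero: the protector is quiet, and neither delay edge of this comparator has entered. So these fuses leave the tree, and end the round with reduced cost 2. In the other links, $\psi$ and $\varphi$ reach strength 6, and the cutter offers negative strength. These fuses stay. The outputs of the comparator have strength at most 6, so they remain quiet.

If instead the other input is already loud, the new wire offers only 2 to the vertices $\varphi$ of the intact links. They have strength at least 6, so no fuse leaves.

No other slow edge can leave the tree, since every alternative at its tail offers at most zero. This proves the invariant, and shows that the round is clean.

Class 1 precedes class 2. So the signal of $x^{(1)}$ passes through the entire network, then that of $x^{(2)}$, and so on. At each comparator the first signal to arrive belongs to the earlier element. By the choice of protectors and cutters, it is sent to the smaller position, and the second signal is sent to the larger. These are exactly the moves of the sorting network. After the last signal has passed, $(z,t)$ is the first slow edge outside the tree with nonpositive reduced cost, and it is improving. ∎

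### 7.4 Simulating the given order

**The round of $(z,t)$.** The vertex $z$ now has strength $\Omega$. Each $x_j$ moves to $(x_j,z)$ and reaches strength $A+1$. Each $S_{0,j}$ moves to $(S_{0,j},z)$ and reaches strength $A+2$. The class 2 and class 4 edges that they abandon end with reduced cost 1.

Each $S_{\ell,j}$ now has strength at most $A_\ell+2$. A cutter thus offers at most 4, and no intact link is cut. No other slow edge leaves either, so the round is clean.

The $S$-wires no longer depend on the elements. In all rounds considered from now on, a cutter offers at most 4 and a protector at most 8. Hence all intact links stay intact.

**The round of $(z',z)$.** This is the only class 1 edge outside the tree, and it is now improving. No slow edge leaves during its round. The round is therefore clean, and it ends in a tree that is optimal for the fast edges together with the slow tree edges.

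For $e_j=(u,v)$, Lemma 7.2 shows that the intact and idle links form three *routes*:

- from $u$ to $x^{(j)}$ through $I$, of length $\Lambda/2$;
- from $x^{(j)}$ to $u$ through $Q$, of length $\Lambda/2$;
- from $x^{(j)}$ to $v$ through its class 2 edge and $P$, of length $\Gamma c(e_j)-\Lambda/2$.

Different routes are internally disjoint. We have $y(z')=1$, and every vertex on a route now has distance at most $1+2\Gamma L+\Lambda$. Its strength is therefore greater than $A+2$.

Apart from routes and artificial edges, every edge leaving such a vertex offers at most $A+2$. None of these other edges is used now or becomes improving in the rounds below. We may therefore treat each route as a single edge. It is fast for the first two routes, and of class 2 for the third.

**The remaining rounds.** Say that the current tree *represents* a tree $B$ of $G$ if:

- the artificial edges of $B$ are in the tree;
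- for each $e_j=(u,v)\in B$, the tree contains the routes $u\to x^{(j)}\to v$;
- for each $e_j=(u,v)\notin B$, it contains the route $x^{(j)}\to u$.

Then $y(u)=1+\Gamma y_B(u)$ for every vertex $u$ of $G$. After the round of $(z',z)$, the tree represents the artificial start.

Suppose that the tree represents a nonoptimal tree $B$ from the given run. If $e_j\notin B$ has reduced cost $\bar c$ in $G$, then the class 2 edge of $x^{(j)}$ has reduced cost
$$\Gamma\bar c-\Lambda.\tag{2}$$
The run is tie-free, so $\bar c$ is a nonzero integer. Since $\Gamma>\Lambda$, the quantity (2) has the same sign as $\bar c$. All class 1 edges are in the tree. The next round therefore begins with the class 2 edge of $x^{(j)}$, where $e_j=(u,v)$ is the edge that Bland's rule chooses in $G$.

After this switch, the only improving route or artificial edge available in the round is $u\to x^{(j)}$. Once it enters, the distances correspond to $B[e_j]$. If the edge that $u$ has abandoned is artificial, the round is over.

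Otherwise that edge is some $e_i$, which has positive reduced cost for $B[e_j]$. The route $x^{(i)}\to u$ is now the only improving route available, and it enters. By (2), the class 2 edge of $x^{(i)}$ ends with positive reduced cost. In both cases the round is clean, and the new tree represents $B[e_j]$.

**Proof of Theorem 1.2.** For every admissible order we have found at least $N$ clean rounds, whatever choices are made within them. The graded graph has $O(m\log m)$ edges, so Lemma 7.1 gives a graph with $O(m\log^7m)$ edges and the required property. ∎

## 8 Upper bound for Random-Bland on acyclic graphs

Say that $v$ is *upstream* of $u$ if there is a nonempty path from $v$ to $u$.

**Lemma 8.1.** *Suppose that Bland's rule enters $e=(u,v)$ in an acyclic graph. Until an edge slower than $e$ enters, all further switches take place upstream of $u$.*

**Proof.** Let $W$ be the set of vertices that are not upstream of $u$. It contains $u$, no edge leaves it, and no edge within it has head $u$.

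Before the switch, no edge faster than $e$ was improving. Within $W$, the switch changes only $y(u)$, which it decreases. So afterwards no edge with tail in $W$ and rank at most $\rho(e)$ is improving. Distances in $W$ remain fixed until the next switch in $W$, which must therefore use an edge slower than $e$. ∎

**Proof of Theorem 1.4.** Define the *parent* of a switch to be the latest earlier switch whose edge has at least the same rank, if there is one. By Lemma 8.1, an edge cannot leave the tree, and so cannot enter again, before a slower edge enters. Hence a parent's edge is strictly slower than its child's. By the same lemma, the child takes place upstream of the parent.

Two switches that enter the same edge cannot have the same parent, and they cannot both be without one. A switch is therefore determined by the sequence of edges entered by its ancestors and by itself. Along this sequence the ranks decrease and the tails move upstream.

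A given set of $k$ edges has at most one ordering in which the tails move upstream. The ranks decrease in that ordering with probability $1/k!$. The expected number of switches is thus at most
$$\sum_{k=1}^m\binom mk\frac1{k!}\le\sum_{k\ge0}\frac{m^k}{(k!)^2}\le e^{2\sqrt m}.\qquad∎$$

## 9 Concluding remarks and open problems

Neither one-permutation rule of [11] shares the subexponential guarantee of Random-Facet. The two rules fail for different reasons, as Theorems 1.3 and 1.4 show by separating them on acyclic graphs.

We have not tried to minimize the power of the logarithm in Theorem 1.1. Theorem 1.3 concerns the expectation, and its proof uses a set of permutations of exponentially small probability. We have not proved a high-probability version of it.

For a shortest paths problem some order is always good: if the edges of an optimal tree come first, Bland's rule switches at most once at each vertex. Is there a general linear program on which Bland's rule takes almost exponential time for *every* order of the variables?

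## References

[1] M. Ajtai, J. Komlós and E. Szemerédi. Sorting in $c\log n$ parallel steps. *Combinatorica* 3, 1983.

[2] J. Aspnes, M. Herlihy and N. Shavit. Counting networks. *Journal of the ACM* 41, 1994.

[3] D. Avis and V. Chvátal. Notes on Bland's pivoting rule. In *Polyhedral Combinatorics*, 1978.

[4] A. E. Black. Exponential lower bounds for many pivot rules for the simplex method. *Mathematical Programming*, 2026.

[5] R. G. Bland. New finite pivoting rules for the simplex method. *Mathematics of Operations Research* 2, 1977.

[6] Y. Disser and N. Mosis. A unified worst case for classical simplex and policy iteration pivot rules. *ISAAC*, 2023.

[7] Y. Disser and M. Skutella. The simplex algorithm is NP-mighty. *ACM Transactions on Algorithms* 15, 2018.

[8] J. Fearnley and R. Savani. The complexity of the simplex method. *STOC*, 2015.

[9] O. Friedmann, T. D. Hansen and U. Zwick. A subexponential lower bound for the Random Facet algorithm for parity games. *SODA*, 2011. Errata, 2014.

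[10] O. Friedmann, T. D. Hansen and U. Zwick. Subexponential lower bounds for randomized pivoting rules for the simplex algorithm. *STOC*, 2011.

[11] O. Friedmann, T. D. Hansen and U. Zwick. Random-Facet and Random-Bland require subexponential time even for shortest paths. arXiv:1410.7530, 2014.

[12] T. D. Hansen and U. Zwick. An improved version of the Random-Facet pivoting rule for the simplex algorithm. *STOC*, 2015.

[13] T. D. Hansen and U. Zwick. An improved randomized algorithm for finding sinks of Acyclic Unique Sink Orientations of the binary hypercube. arXiv:2610.22546, 2026.

[14] G. Kalai. A subexponential randomized simplex algorithm. *STOC*, 1992.

[15] V. Klee and G. J. Minty. How good is the simplex algorithm? In *Inequalities III*, 1972.

[16] J. Matoušek, M. Sharir and E. Welzl. A subexponential bound for linear programming. *Algorithmica* 16, 1996.

[17] U. Zwick. Improved subexponential analysis of the Random-Action-Removal algorithm for 2-player turn-based games and non-binary AUSOs. arXiv:2607.06334, 2026.
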